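\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\eps}{\varepsilon}

\title{Loose Hamilton cycles in quasirandom hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lenz, Mubayi and Mycroft that dense
quasirandom $k$-uniform hypergraphs with minimum vertex degree $\Omega(n^{k-1})$
have loose Hamilton cycles. The cycle is built greedily, by exchanging each
uncovered vertex with a vertex of one small path. The proof is deterministic and
self-contained, and its only tool is averaging.
\end{abstract}

\section{Introduction}\label{sec:intro}

The edges of a \emph{$k$-graph} $H$ are $k$-element subsets of its vertex set
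$V$. A \emph{loose Hamilton cycle} in $H$ is given by a cyclic ordering of $V$
and a collection of edges covering $V$, each an interval of the ordering, in
which successive edges share exactly one vertex. Such a cycle has $|V|/(k-1)$
edges, so $k-1$ must divide $|V|$. We write $\delta_1(H)$ for the smallest number
of edges containing a vertex of $H$.

\subsection{Quasirandomness conditions}

A large minimum degree forces a Hamilton cycle, by Dirac's theorem~\cite{Dirac}
for graphs and by its analogues for hypergraphs (see for
example~\cite{HS,KKMO,RRS}). Lenz, Mubayi and Mycroft~\cite{LMM} showed that a
much smaller minimum degree is enough for a loose Hamilton cycle when the edges
are well distributed in the following sense.

\begin{definition}
For $X_1,\dots,X_k\subseteq V$, let $e(X_1,\dots,X_k)$ count the tuples in
$X_1\times\dots\times X_k$ whose entries form an edge. A $k$-graph $H$ with $n$
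vertices is an \emph{$(n,p,\mu,\alpha)$ $k$-graph} if
$\delta_1(H)\geq\alpha\binom{n}{k-1}$ and
\[
  e(X_1,\dots,X_k)\geq p|X_1|\cdots|X_k|-\mu n^k
  \qquad\text{for all }X_1,\dots,X_k\subseteq V.
\]
\end{definition}

\begin{thm}[Lenz, Mubayi and Mycroft~\cite{LMM}]\label{main}
Given $k\geq2$ and $0<p,\alpha<1$, there are $\mu>0$ and $n_0$ for which every
$(n,p,\mu,\alpha)$ $k$-graph with $n\geq n_0$ and $(k-1)\mid n$ has a loose
Hamilton cycle.
\end{thm}

The original proof follows the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}. It constructs a linear $k$-graph on $3k^2-7k+5$ vertices
to serve as an absorber, counts its copies with an extension lemma of Lenz and
Mubayi~\cite{LM}, selects absorbers and connecting sets at random, and covers
almost all other vertices by paths. Two later papers go further. H\`an, Han and
Morris~\cite{HHM} used absorption to prove an analogue for sparse pseudorandom
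hypergraphs. Han, Im, Kim and Yang~\cite{HIKY} weakened the density condition to
the existence of one edge across any $k$ sets of small linear size. Their paper,
which also treats spanning hypertrees, uses weak hypergraph regularity together
with template-based and lattice-based absorption.

\subsection{A new proof}

We prove Theorem~\ref{main} with no counting lemma, regularity lemma, random
selection or path cover. The basic move is to put an uncovered vertex in the
place of a vertex on a path, thereby releasing that vertex. Our main observation
is that this move uses nothing up, since the same place can be used again. One
small path therefore lets us insert \emph{all} the remaining vertices, and not
just a small leftover set.

The move itself is known. The closest earlier work is the switching method of
B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, who used it to complete
an almost spanning embedding in a randomly perturbed graph. Replacing one vertex
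by another is also part of the absorbers in~\cite{RRRSS}. We join paths by paths
of length three, as in~\cite{LMM}, and the weights in Section~\ref{sub:slot} are
a standard potential function in the manner of Erd\H{o}s and
Selfridge~\cite{ES}.

\begin{remarks}\hspace{1cm}
\begin{itemize}
\item The proof gives $\mu=\frac14p^2\alpha^{4k}(10k)^{-3k}$, with $n_0$
  depending only on $k$ and $\alpha$.
\item For fixed $k$, $p$ and $\alpha$, each choice can be made by searching
  through the $(k-1)$-tuples of vertices. So the cycle is found in deterministic
  polynomial time.
\item We prove Theorem~\ref{main} in full, including the case $k=2$, but we do
  not reprove the extensions in~\cite{HHM,HIKY}.
\end{itemize}
\end{remarks}

\subsection{Structure and notation of this paper}

Section~\ref{sec:method} describes the method, states three key lemmas and
deduces Theorem~\ref{main} from them. The lemmas are proved in
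Section~\ref{sec:proofs}.

From now on $H$ is an $(n,p,\mu,\alpha)$ $k$-graph with vertex set $V$, where $n$
is a multiple of $k-1$ which is large in terms of $k$ and $\alpha$, and
\[
  \eps=\frac{\alpha^4}{(10k)^3},\qquad
  \mu=\frac{p^2\eps^k}{4},\qquad
  t=\lceil\eps n\rceil,\qquad
  r=\left\lfloor\frac{\alpha n}{20k^2}\right\rfloor.
\]
A set of vertices is \emph{small} if its size is at most $\alpha n/(3k)$. A
\emph{block} is a set $f$ of $k-1$ vertices, and $N(f)$ is the set of vertices
$x\notin f$ for which $f\cup\{x\}$ is an edge. A \emph{path} from $v_0$ to
$v_\ell$ is a sequence $v_0\dots v_\ell$ of distinct vertices, with
$(k-1)\mid\ell$, in which $\{v_j,\dots,v_{j+k-1}\}$ is an edge for every multiple
$j$ of $k-1$ with $0\leq j<\ell$. Its \emph{length} is $\ell/(k-1)$, which may be
zero. A block written inside a sequence stands for its vertices in some fixed
order.

\section{The exchange method}\label{sec:method}

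A \emph{slot} is a pair $(f,g)$ of disjoint blocks. A vertex $x$ \emph{fits} this
slot if $x\in N(f)\cap N(g)$, that is, if $fxg$ is a path of length two. When we
use the path $fxg$ we call $x$ the \emph{occupant} of the slot. The ends of this
path do not depend on the occupant.

The plan is as follows. We choose $r$ occupied slots so that every other vertex
fits many of them, and string them together. We then put the remaining vertices
into slots one after another. Each of them can release any of linearly many
occupants, so quasirandomness lets us arrange that the released vertices form a
path. This path closes up the cycle.

The first key lemma supplies the slots. Its second part is what allows us to
close the cycle.

\begin{lemma}[Slot lemma]\label{slot}
There are slots $(f_i,g_i)$ with occupants $y_i$, for $1\leq i\leq r$, such that
the paths $f_iy_ig_i$ are vertex-disjoint and every vertex $x$ outside these
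paths has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The vertex $x$ fits at least $4kt/\alpha$ of the slots.
\item For any small set $W$ there is a block $h$, disjoint from $W$, such that at
  least $2t$ of the slots which $x$ fits have their occupant in $N(h)$.
\end{enumerate}
\end{lemma}

The second strings the slots together.

\begin{lemma}[Connecting lemma]\label{connecting}
If $u$ and $v$ are distinct vertices of a small set $W$, then there is a path of
length three from $u$ to $v$ whose other $3k-4$ vertices lie outside $W$.
\end{lemma}

The third carries out the exchanges. It places no upper bound on their number.

\begin{lemma}[Exchange lemma]\label{exchange}
Suppose we are given slots with distinct occupants, and further distinct vertices
$x_0,\dots,x_\ell$, where $(k-1)\mid\ell$. For each $i$ let $S_i$ be a set of $t$
of the slots, all of which $x_i$ fits, and suppose that $S_i\cap S_j=\emptyset$
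whenever $0<j-i<k$. Then, for $i=0,\dots,\ell$ in turn, we can put $x_i$ into a
slot of $S_i$ and release its current occupant $z_i$, in such a way that
$z_0\dots z_\ell$ is a path.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the paths $f_iy_ig_i$ from Lemma~\ref{slot}, and two distinct vertices $a$
and $b$ outside them. In the next two steps we always let $W$ consist of all
vertices chosen so far. There are never more than $5k(r+1)\leq\alpha n/(4k)+5k$
of these, so $W$ is small.

First, apply Lemma~\ref{slot}(b) to $a$ and then to $b$, obtaining blocks $h_a$
and $h_b$. We may then pick disjoint sets $S_a$ and $S_b$ of $t$ slots each such
that, for $x\in\{a,b\}$, the vertex $x$ fits every slot of $S_x$ and the
occupants of these slots lie in $N(h_x)$. Second, apply Lemma~\ref{connecting}
$r+1$ times to form a sequence of distinct vertices
\[
  P=h_b\;C_0\;f_1y_1g_1\;C_1\;\cdots\;C_{r-1}\;f_ry_rg_r\;C_r\;h_a,
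\]
where $C_i$ is the interior of a path of length three from the vertex just before
$C_i$ to the vertex just after it.

The sequence $P$ has $5(k-1)(r+1)-1$ vertices and avoids $a$ and $b$. So we can
list the vertices outside $P$ as $x_0,\dots,x_\ell$, where $x_0=a$, $x_\ell=b$
and $(k-1)\mid\ell$. Put $S_0=S_a$ and $S_\ell=S_b$. For $i=1,\dots,\ell-1$ in
turn, let $S_i$ be a set of $t$ slots which $x_i$ fits, disjoint from $S_\ell$
and from each $S_j$ with $i-k<j<i$. This excludes at most $kt$ slots, so it is
possible by Lemma~\ref{slot}(a).

Now apply Lemma~\ref{exchange}. It gives a path $z_0\dots z_\ell$, and turns $P$
into a sequence $P^*$ with new occupants. Each vertex of $H$ appears exactly once
in $P^*z_0\dots z_\ell$. The vertex $z_0$ was released by the first exchange, so
it is an original occupant of a slot of $S_a$, and hence $z_0\in N(h_a)$.
Likewise $z_\ell\in N(h_b)$, because only the last exchange involves a slot of
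$S_b$. As every occupant fits its slot, $z_\ell P^*z_0$ is a path. Its union with
$z_0\dots z_\ell$ is a loose Hamilton cycle.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:proofs}

We use each of the two hypotheses on $H$ through one averaging argument. For a
function $w\colon V\to[0,\infty)$ and a set $X\subseteq V$, write
$w(X)=\sum_{x\in X}w(x)$.

\begin{lemma}\label{degree}
For any $w\colon V\to[0,\infty)$ and any $W\subseteq V$ with
$|W|\leq\alpha n/(2k)$, some block $f$ disjoint from $W$ has
$w(N(f))\geq\frac{\alpha}{2}w(V)$.
\end{lemma}

\begin{proof}
At most $|W|\binom{n-1}{k-2}\leq\frac\alpha2\binom{n}{k-1}$ blocks meet $W$. So
each vertex lies in $N(f)$ for at least $\frac\alpha2\binom{n}{k-1}$ blocks $f$
disjoint from $W$, and the average of $w(N(f))$ over all blocks disjoint from $W$
is at least $\frac\alpha2w(V)$.
\end{proof}

\begin{lemma}\label{density}
If $X_1,\dots,X_k\subseteq V$ satisfy $|X_1|\geq pt/2$ and
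$|X_2|=\dots=|X_k|=t$, then there is a block $f=\{v_1,\dots,v_{k-1}\}$, with
$v_i\in X_i$ for each $i$, such that $|N(f)\cap X_k|\geq pt/2$.
\end{lemma}

\begin{proof}
We have $\mu n^k\leq p^2t^k/4\leq\frac p2|X_1|\cdots|X_k|$, and so
$e(X_1,\dots,X_k)\geq\frac p2|X_1|\cdots|X_k|$. Now average over
$X_1\times\dots\times X_{k-1}$.
\end{proof}

\subsection{The slot lemma}\label{sub:slot}

We choose the slots greedily, favouring the vertices which so far fit few of
them.

\begin{proof}[Proof of Lemma~\ref{slot}]
Suppose that $i$ paths have been chosen, and let $W_i$ be the set of their
vertices. Put $w_i(x)=0$ for $x\in W_i$, and put $w_i(x)=2^{-d}$ if $x\notin W_i$
and $x$ fits exactly $d$ of the $i$ slots. If $i<r$, apply Lemma~\ref{degree} to
$w_i$ to get a block $f$ disjoint from $W_i$. Apply it again, with all weights
outside $N(f)$ set to zero, to get a block $g$ disjoint from $W_i\cup f$. (Both
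$W_i$ and $W_i\cup f$ are small.) Then
\[
  w_i\big(N(f)\cap N(g)\big)\geq\frac{\alpha^2}{4}\,w_i(V)>0.
\]
So some vertex $y\notin W_i$ fits $(f,g)$, and we take $fyg$ as the next path. No
weight increases, and every vertex of $N(f)\cap N(g)$ loses at least half of its
weight. Hence $w_{i+1}(V)\leq(1-\alpha^2/8)w_i(V)$.

If a vertex $x\notin W_r$ fits exactly $d$ of the $r$ slots, it follows that
$2^{-d}\leq w_r(V)\leq n2^{-\alpha^2r/8}$. Since $n$ is large,
\[
  d\geq\frac{\alpha^2r}{8}-\log_2n\geq\frac{\alpha^3n}{200k^2}
   =\frac{5k\eps n}{\alpha}\geq\frac{4kt}{\alpha},
\]
which proves (a). For (b), apply Lemma~\ref{degree} with weight $1$ on the
occupants of these $d$ slots and weight $0$ elsewhere, and note that
$\alpha d/2\geq2t$.
\end{proof}

\subsection{The connecting lemma}

\begin{proof}[Proof of Lemma~\ref{connecting}]
Apply Lemma~\ref{degree} $2t$ times, with all the weight on $u$ or on $v$, to
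find disjoint blocks $A_1,\dots,A_t,B_1,\dots,B_t$ outside $W$ with
$u\in N(A_i)$ and $v\in N(B_i)$ for all $i$. This is possible because
$|W|+2kt\leq\alpha n/(2k)$. Form $X_1$ by taking one vertex from each $A_i$, and
$X_k$ by taking one from each $B_i$. Let $X_2,\dots,X_{k-1}$ all equal one set of
$t$ vertices outside $W$ and the blocks. Lemma~\ref{density} gives an edge
$\{v_1,\dots,v_k\}$ with $v_m\in X_m$ for each $m$, say with $v_1\in A_i$ and
$v_k\in B_j$. The edges $\{u\}\cup A_i$, $\{v_1,\dots,v_k\}$ and $B_j\cup\{v\}$
form the required path.
\end{proof}

\subsection{The exchange lemma}

We add one edge at a time, always keeping many candidates for its last vertex.

\begin{proof}[Proof of Lemma~\ref{exchange}]
A released vertex is never put back into a slot, so it differs from all later
occupants. We show by induction on $j=0,k-1,2(k-1),\dots,\ell$ that
$x_0,\dots,x_{j-1}$ can be put into slots so that the following holds.
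\begin{itemize}
\item[$(*)$] There is a set $T_j$ of at least $pt/2$ current occupants of slots
  of $S_j$ such that $z_0\dots z_{j-1}z$ is a path for every $z\in T_j$.
\end{itemize}
For $j=0$, let $T_0$ consist of all $t$ occupants of slots of $S_0$.

Suppose that $(*)$ holds for some $j<\ell$. Let $X_1=T_j$, and let
$X_2,\dots,X_k$ be the sets of current occupants of slots of
$S_{j+1},\dots,S_{j+k-1}$ respectively. Lemma~\ref{density} gives a block
$f=\{z_j,\dots,z_{j+k-2}\}$, with $z_{j+m-1}\in X_m$ for $1\leq m\leq k-1$, such
that $T_{j+k-1}:=N(f)\cap X_k$ has size at least $pt/2$. For $j\leq i\leq j+k-2$,
put $x_i$ into the slot occupied by $z_i$. The sets $S_j,\dots,S_{j+k-1}$ are
pairwise disjoint, so these exchanges involve different slots and leave the
vertices of $T_{j+k-1}$ in place. Since $z_j\in T_j$ and $f\cup\{z\}$ is an edge
for every $z\in T_{j+k-1}$, we obtain $(*)$ for $j+k-1$.

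Finally, choose any $z_\ell\in T_\ell$ and put $x_\ell$ into its slot.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person.
Embedding spanning bounded degree graphs in randomly perturbed graphs.
\emph{Mathematika}, 66:422--447, 2020.

\bibitem{Dirac}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game.
\emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{HHM}
H.~H\`an, J.~Han, and P.~Morris.
Factors and loose Hamilton cycles in sparse pseudo-random hypergraphs.
arXiv:2001.07254, 2020.

\bibitem{HS}
H.~H\`an and M.~Schacht.
Dirac-type results for loose Hamilton cycles in uniform hypergraphs.
\emph{J. Combin. Theory Ser. B}, 100:332--346, 2010.

\bibitem{HIKY}
J.~Han, S.~Im, J.~Kim, and D.~Yang.
Ramsey--Dirac theory for bounded degree hypertrees.
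arXiv:2411.17996, 2024.

\bibitem{KKMO}
P.~Keevash, D.~K\"uhn, R.~Mycroft, and D.~Osthus.
Loose Hamilton cycles in hypergraphs.
\emph{Discrete Math.}, 311:544--559, 2011.

\bibitem{LM}
J.~Lenz and D.~Mubayi.
Perfect packings in quasirandom hypergraphs I.
\emph{J. Combin. Theory Ser. B}, 119:155--177, 2016.

\bibitem{LMM}
J.~Lenz, D.~Mubayi, and R.~Mycroft.
Hamilton cycles in quasirandom hypergraphs.
\emph{Random Structures Algorithms}, 49:363--378, 2016.

\bibitem{RRRSS}
C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi.
Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform
hypergraphs.
\emph{Proc. London Math. Soc. (3)}, 119:409--439, 2019.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
An approximate Dirac-type theorem for $k$-uniform hypergraphs.
\emph{Combinatorica}, 28:229--260, 2008.

\end{thebibliography}

\end{document}
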